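\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoA}{Theorem \ref{main-functor}}
\newtheorem*{theoB}{Theorem \ref{main-bimodule}}
\newtheorem*{theoC}{Theorem \ref{main-subfactor}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ov}[1]{\overline{#1}}
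\newcommand{\bim}[2]{{}_{#1}\C_{#2}}
\newcommand{\toto}{\longrightarrow}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\vect}{vect}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\FPind}{FPind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Almost central tensor functors]{Almost central tensor functors,
equivariantization up to bounded index and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dominant tensor functor between fusion categories is an equivariantization
exactly when its Frobenius-Perron index equals the dimension of the endomorphism
algebra of its induced central algebra. We prove that this criterion is stable.
If the ratio of the two numbers is at most $w$, then the functor is the composite
of a functor of bounded index, a functor given by a permutation group with
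bounded point stabilizer, and another functor of bounded index. The bounds are
explicit and depend on $w$ only, and the converse holds. We deduce this from a
structure theorem for separable algebras whose simple summands are small on
average, valid in every fusion category. As applications, we obtain the same
structure theorem for irreducible subfactors of finite index, and we recover
theorems on finite groups due to Schlichting, Bergman and Lenstra, and
P.~M.~Neumann.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem of recognizing a finite group behind a
tensor functor. We work over an algebraically closed field $\kk$ of
characteristic $0$.

A tensor functor $F:\C\to\D$ between fusion categories is \emph{dominant} if its
image generates $\D$ under direct summands. Its \emph{index} is
$\FPind F=\FPdim\C/\FPdim\D$. The right adjoint of $F$ sends $\un$ to an algebra
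which lifts to a connected \'etale algebra $\A$ in the Drinfeld center $\Z(\C)$.
This is the \emph{induced central algebra} of $F$. It has dimension $\FPind F$,
and $F$ is equivalent to the free module functor $\C\to\C_\A$; see
\cite[Section 6]{BN1} and \cite[Section 2]{BN2}. One calls $F$ an
\emph{equivariantization} if it is equivalent to the forgetful functor
$\D^G\to\D$ for some action of a finite group $G$ on $\D$.

\subsection*{Equivariantization criteria}
Equivariantizations of fusion categories correspond to Tannakian subcategories
of $\Z(\C)$ which embed into $\C$, by \cite[Proposition 2.10]{ENO} and
\cite[Theorem 4.18]{DGNO}. Brugui\`eres and Natale \cite{BN2} identified them
with the central exact sequences. They deduced that $F$ is an equivariantization
when its index is $2$, and also when $\FPdim \C$ is an integer and the index is
its least prime divisor.

Centrality can be tested numerically. Put
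$$w(F)=\frac{\FPind F}{\dim\End_{\Z(\C)}(\A)}.$$
Then $w(F)\ge1$, with equality if and only if $F$ is an equivariantization. This
follows from a result of Bischoff and Davydov \cite[Section 4]{BD} in the
pseudo-unitary case, and from \cite[Theorem 3.3]{Gr} in general. In the unitary
setting, $w(F)$ is the average weight of the hypergroup of generalized
symmetries that Bischoff \cite{Bi} attaches to $\A$.

These criteria require an exact equality, or a very small index. Our purpose is
to describe the functors of arbitrary index for which $w(F)$ is merely bounded.

\subsection*{Examples}
Let $G$ act on a fusion category $\E$ and let $H\subset G$ be a subgroup. The
restriction functor $\E^G\to\E^H$ has induced central algebra $\Fun(G/H)$. More
generally, we say that a dominant tensor functor $F:\C\to\D$ is \emph{Tannakian
of type $(G,H)$} if its induced central algebra is the algebra $\Fun(G/H)$ of a
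Tannakian subcategory $\rep G\subset\Z(\C)$. Such a functor is a restriction
functor whenever $\rep G\to\C$ is fully faithful, and it is an
equivariantization if $H=1$. In all cases
$$w(F)=\frac{[G:H]}{|H\backslash G/H|}\le |H|.$$
A second source of examples is the trivial bound $w(F)\le\FPind F$. Functors of
bounded index need not come from groups, nor have integer index.

\subsection*{Stability of the criterion}
Our main result says that these two sources account for everything. For a real
number $w\ge1$, set
$$c(w)=(8w^2)^{513\,w^8}.$$

\begin{theoA}
Let $F:\C\to\D$ be a dominant tensor functor between fusion categories, with
$w(F)\le w$. Then $F$ is isomorphic to a composite of dominant tensor functors
between fusion categories
$$\C\overset{F_0}\toto\C_0\overset{F_1}\toto\C_1\overset{F_2}\toto\D,$$
where $F_1$ is Tannakian of some type $(G,H)$ and
$$\FPind F_0\le c(w),\qquad |H|\le16w^4,\qquad \FPind F_2\le16w^4.$$
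Conversely, any such composite satisfies
$w(F)\le\FPind F_0\cdot|H|\cdot\FPind F_2$.
\end{theoA}

No integrality, pivotality or unitarity is assumed. None of $F_0$, $H$, $F_2$
can be dispensed with; see Remark~\ref{sharp}.

\subsection*{The bimodule approach}
The theorem is a consequence of a statement that involves no braiding. Consider
bimodules over indecomposable separable algebras in a fusion category. Write
$XY$ for the relative tensor product, $\ov X$ for the dual, $d(X)$ for the
normalized Frobenius-Perron dimension and $\ell(X)$ for the length. A bimodule
is \emph{of group type $(G,H)$} if it is a group algebra $\kk[G]$, regarded as a
$\kk[G]$-$\kk[H]$-bimodule (Section~\ref{sect-stab}).

\begin{theoB}
Let $M$ be a simple bimodule such that $d(M)^2\le w\,\ell(\ov MM)$. Then
$M\simeq UJV$, where $J$ is of group type $(G,H)$ and
$$d(U)^2\le c(w),\qquad |H|\le4w^2,\qquad d(V)^2\le4w^2.$$
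\end{theoB}

Thus a connected separable algebra whose simple summands have bounded average
dimension is a group algebra, up to a bounded error at the top and at the
bottom.

The proof has two ingredients. The first is a counting argument, in the spirit
of the sunflower lemma of Erd\H os and Rado \cite{ER}. It shows that among many
small non-invertible summands $Y$ of $\ov MM$, a definite proportion have a
common constituent in $Y\ov Y$, or in $\ov YY$. The second is an effective form
of Ocneanu rigidity, which turns a common constituent into a common subalgebra,
and so into a common tensor factor. The open orbit argument behind it is
classical; for separable algebras in monoidal categories see also \cite{AGP}.

\subsection*{Applications}
Theorem~\ref{main-functor} implies that an indecomposable dominant tensor
functor of index $n$ is either Tannakian or has
$\dim\End(\A)=O(n/(\log n)^{1/9})$; see Corollary~\ref{primitive}.

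For finite groups, our results give two classical theorems at once. One is the
theorem of Schlichting \cite{Schl} and Bergman and Lenstra \cite{BL} on
subgroups close to normal subgroups, in an averaged form. The other is the
theorem of P.~M.~Neumann \cite{Ne} on groups with large commuting probability.
These two theorems are the models for the present paper.

The proof of Theorem~\ref{main-bimodule} also applies to subfactors, with no
assumption on the depth.

\begin{theoC}
Let $N\subset M$ be an irreducible inclusion of $\mathrm{II}_1$ factors of
finite index $n$. Assume that the $N$-$N$-bimodule $L^2(M)$ has length at least
$n/w$. Then there are intermediate subfactors $N\subset N_1\subset M_1\subset M$
with
$$[N_1:N]\le4w^2,\qquad [M:M_1]\le c(w),$$
such that $N_1\subset M_1$ is an amplification of
$R\rtimes H\subset R\rtimes G$, for an outer action of a finite group $G$ on a
$\mathrm{II}_1$ factor $R$ and a subgroup $H$ of order at most $4w^2$.
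\end{theoC}

When the length equals $n$, it is well known that $M$ is a crossed product of
$N$. The Goldman-type theorems recognize group-subgroup subfactors from their
whole principal graph; see \cite{Iz} and the references there. The hypothesis
above is a single inequality.

We have made no attempt to optimize $c(w)$. Our results say nothing when
$c(w)$ exceeds the index. In particular they do not decide whether every weakly
integral fusion category is weakly group-theoretical \cite{ENO}, the question
for which \cite{BN2} gave some evidence.

\subsection*{Organization of the text}
Section~\ref{sect-bim} collects the facts on bimodules and separable algebras
that we need. In Section~\ref{sect-statement} we state the structure theorem for
bimodules, together with its converse; it is proved in Section~\ref{sect-proof}.
In Section~\ref{sect-central} we pass to \'etale algebras and tensor functors.
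The applications are in Section~\ref{sect-appl}.

\subsection*{Conventions and notation}
We refer to \cite{EGNO} for fusion categories and their module categories, and
to \cite{DMNO} for \'etale algebras. An algebra $A$ is \emph{connected} if
$\Hom(\un,A)=\kk$. Subalgebras contain the unit. If $A$ is a connected \'etale
algebra in a braided fusion category $\B$, then $\B_A^0$ is the braided fusion
category of local, or dyslectic, $A$-modules.

For objects of a semisimple category, $X\subset Y$ means that $X$ is isomorphic
to a direct summand of $Y$. A \emph{constituent} is a simple direct summand, and
it is \emph{nontrivial} if it is not the unit object. Constituents are counted
up to isomorphism, whereas the length $\ell$ counts multiplicities.

\section{Bimodules and separable algebras}\label{sect-bim}

Throughout Sections~\ref{sect-bim} to~\ref{sect-proof}, $\C$ is a fusion
category.

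\subsection{Dimensions and constituents}
By a \emph{base} we mean an indecomposable separable algebra in $\C$, and by a
\emph{bimodule} a bimodule between two bases. For bases $R$ and $S$, the
category $\bim RS$ of $R$-$S$-bimodules is semisimple. The category $\bim RR$ is
a fusion category, whose unit object we denote by $\un$. For $X\in\bim RS$ and
$Y\in\bim ST$ we put $XY=X\otimes_SY$.

The left and right duals of $X$ are isomorphic, and we write $\ov X$ for either.
When $X\ov X$ or $\ov XX$ is regarded as an algebra, we use the dual which makes
it an internal endomorphism algebra of $X$. Frobenius reciprocity will be used
without comment.

Bimodules carry a dimension function $d$ which is additive, satisfies
$$d(XY)=d(X)d(Y),\qquad d(\ov X)=d(X),$$
and agrees with $\FPdim$ on each $\bim RR$. For connected $R$ and $S$ it is
$$d(X)=\frac{\FPdim X}{\sqrt{\FPdim R\,\FPdim S}},$$
multiplicativity being a consequence of the uniqueness of Frobenius-Perron
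eigenvectors. The general case reduces to this one, since every base is Morita
equivalent to a connected one.

If $X$ is simple, then $X\ov X$ contains $\un$ exactly once and has at most
$d(X)^2$ constituents. Hence either $d(X)=1$ and $X$ is invertible, or
$d(X)^2\ge2$.

\begin{lemma}\label{constituents}
Let $X\in\bim RS$ and $Y\in\bim ST$ be simple.
\begin{enumerate}
\item For all $Z\in\bim RR$ we have $\dim\Hom(Z,X\ov X)\le d(Z)$. Likewise for
$\ov XX$.
\item We have
$$\ell(XY)\le\dim\End(XY)=\dim\Hom(\ov XX,Y\ov Y)\le\min(d(X)^2,d(Y)^2).$$
\item The bimodule $XY$ is simple if and only if $\ov XX$ and $Y\ov Y$ have no
nontrivial constituent in common.
\end{enumerate}
\end{lemma}

\begin{proof}
The dimension in (1) is the multiplicity of $X$ in $ZX$, and
$d(ZX)=d(Z)d(X)$. The equality in (2) is Frobenius reciprocity, and the last
inequality follows from (1). Assertion (3) follows from the equality in (2).
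\end{proof}

\subsection{Subalgebras and factorizations}
A connected separable algebra $K$ in $\bim RR$ is itself a base. We denote by
$\kappa_K$ the algebra $K$ regarded as an $R$-$K$-bimodule. It is simple, and
$\kappa_K\ov{\kappa_K}\simeq K$ as algebras. In particular
$d(\kappa_K)^2\ge2$ unless $K=\un$.

\begin{lemma}\label{factor}
Let $X\in\bim RS$ be simple, and let $K$ be an algebra in $\bim RR$ which is
isomorphic to a subalgebra of $X\ov X$. Then $K$ is connected and separable, and
$X\simeq\kappa_KX'$ for some simple $X'\in\bim KS$.
\end{lemma}

\begin{proof}
The algebra $E=X\ov X$ is connected. Its category of right modules in $\bim RR$
is equivalent to $\bim RS$, with $E$ corresponding to $X$. So $E$ is a simple
right $E$-module, and $I\cdot E=E$ for every nonzero subobject $I\subset E$. It
follows that a product of nonzero subobjects of $E$ is nonzero. Therefore $K$
has no nonzero nilpotent ideal.

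By the main theorem of \cite{CSZ}, an algebra without nonzero nilpotent ideals
in a finite tensor category is exact. In a fusion category this means that its
category of modules is semisimple, so $K$ is separable by
\cite[Proposition 2.7]{DMNO}. The action of $E$ on $X$ restricts to $K$ and
makes $X$ a $K$-$S$-bimodule $X'$. We have $\kappa_KX'=K\otimes_KX'\simeq X$,
and $X'$ is simple because $X$ is.
\end{proof}

The point of the lemma is that the factor $\kappa_K$ depends on the algebra $K$
only, and not on $X$. There is a mirror statement for subalgebras of $\ov XX$.
Conversely, a factorization $X\simeq UV$ exhibits $U\ov U$ as a subalgebra of
$X\ov X$, and $\ov VV$ as a subalgebra of $\ov XX$.

\subsection{Stabilizers and bimodules of group type}\label{sect-stab}
Let $P\in\bim TR$ be simple. Its \emph{stabilizer} $\Gamma(P)$ is the group of
isomorphism classes of invertible $g\in\bim RR$ such that $Pg\simeq P$. Its
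elements are precisely the invertible constituents of $\ov PP$, and each has
multiplicity one. Thus $|\Gamma(P)|\le d(P)^2$.

For a subgroup $G\subset\Gamma(P)$, the sum of the elements of $G$ is a
subalgebra of $\ov PP$. Products of nonzero subobjects being nonzero, its
multiplication defines a full tensor embedding $\vect_G\subset\bim RR$, under
which it becomes the group algebra $\kk[G]$.

Given any full tensor embedding $\vect_G\subset\bim RR$ and a subgroup
$H\subset G$, let $\iota_G$ denote $\kk[G]$ as a $\kk[G]$-$R$-bimodule, and let
$J$ denote $\kk[G]$ as a $\kk[G]$-$\kk[H]$-bimodule. We say that $J$ is \emph{of
group type $(G,H)$}. We have
$$\iota_G\simeq J\iota_H,\qquad \ov{\iota_H}\,\iota_H\simeq\kk[H],\qquad
d(J)^2=[G:H].$$
The bimodule $\ov JJ$ has one simple summand for each double coset in
$H\backslash G/H$. The bimodule $J\ov J$ lies in the category of
$\kk[G]$-bimodules in $\vect_G$, which is a fusion category of dimension $|G|$.

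By the mirror of Lemma~\ref{factor}, if $G\subset\Gamma(P)$ then
\begin{equation}\label{P-factor}
P\simeq U\iota_G,\qquad\text{with } d(U)^2=d(P)^2/|G|.
\end{equation}

\subsection{Counting separable algebras}
The bound in the next lemma does not depend on the ambient category.

\begin{lemma}\label{count}
Let $D\ge2$ and let $W\in\bim RR$ be simple and nontrivial. Up to isomorphism,
there are at most $(2D)^{D^2}$ connected separable algebras $K$ in $\bim RR$
with $d(K)\le D$ which are generated by a subobject isomorphic to $W$.
\end{lemma}

\begin{proof}
We first count the underlying objects. The images of $(\un\oplus W)^{\otimes m}$
in $K$ increase with $m$ until they reach $K$, and each strict increase adds at
least $1$ to the dimension. So $K\subset(\un\oplus W)^{\otimes m}$ for
$m=\lfloor D\rfloor$. Since $d(\un\oplus W)\le D$, this power has at most $D^D$
constituents. Now $K$ is the sum of $\un$ and fewer than $D$ nontrivial ones.
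This leaves at most $D^{D^2}$ possibilities for the object $K$.

Fix an object $K$ which does occur. Lemma~\ref{constituents}(1), applied to
$\kappa_K$, gives $\dim\Hom(K\otimes K,K)\le D^2$. The associative
multiplications on $K$ form a closed subscheme $\mathcal X$ of this affine
space, defined by quadratic equations. By the B\'ezout inequality
\cite[Proposition 2.3]{HS}, $\mathcal X$ has at most $2^{D^2}$ irreducible
components.

The group $\Aut(K)$ of automorphisms of the object $K$ acts on $\mathcal X$. At
a point which is a separable algebra, the tangent space of $\mathcal X$ is the
space of Hochschild $2$-cocycles, and the tangent space of the orbit is the
space of coboundaries. These spaces coincide by separability, so the orbit is
open. An irreducible component cannot meet two distinct open orbits. Hence $K$
carries at most $2^{D^2}$ separable algebra structures up to isomorphism.
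\end{proof}

\section{Bimodules with many constituents}\label{sect-statement}

For a simple bimodule $M$, the ratio $d(M)^2/\ell(\ov MM)$ is the average
dimension of the simple summands of $\ov MM$. The following two results describe
the bimodules for which it is bounded.

\begin{theorem}\label{main-bimodule}
Let $M$ be a simple bimodule such that $d(M)^2\le w\,\ell(\ov MM)$. Then
$M\simeq UJV$, where $J$ is of group type $(G,H)$ and
$$d(U)^2\le c(w),\qquad |H|\le4w^2,\qquad d(V)^2\le4w^2.$$
\end{theorem}

The proof occupies Section~\ref{sect-proof}. The converse is easy.

\begin{proposition}
If $M\simeq UJV$ with $J$ of group type $(G,H)$, then
$$d(M)^2\le d(U)^2\,|H|\,d(V)^2\,\ell(\ov MM).$$
\end{proposition}

\begin{proof}
Since $\un\subset\ov UU$, we have $\ov V\,\ov JJ\,V\subset\ov MM$. Therefore
$\ell(\ov MM)\ge\ell(\ov JJ)\ge[G:H]/|H|$. On the other hand
$d(M)^2=d(U)^2[G:H]d(V)^2$.
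\end{proof}

\begin{corollary}
Let $Q$ be a connected separable algebra in a fusion category, such that
$\FPdim Q\le w\,\ell(Q)$. Then $Q$ has subalgebras
$$Q_0=\ov VV\ \subset\ Q_1=\ov V\,\ov JJ\,V,$$
where $J$ is of group type $(G,H)$ with $|H|\le 4w^2$, such that
$\FPdim Q_0\le4w^2$ and $\FPdim Q\le c(w)\FPdim Q_1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main-bimodule} to $Q$, regarded as a $Q$-$\un$-bimodule.
\end{proof}

\section{Proof of the structure theorem}\label{sect-proof}

Let $M$ and $w$ be as in Theorem~\ref{main-bimodule}; note that $w\ge1$. Put
$$n=d(M)^2,\qquad D=4w^2,\qquad N=(2D)^{D^2},\qquad B=2D^7N.$$
Define a decreasing sequence by $\delta_0=D^{-2}$ and
$\delta_{j+1}=\delta_j^2/B$. Then $\delta_j=B(\delta_0/B)^{2^j}$. Since $D\ge4$,
we have $D^2B\le(2D)^{2D^2}$, and so
\begin{equation}\label{delta}
\delta_j\ge(2D)^{-2D^4}\qquad\text{for } j\le2\log_2D.
\end{equation}

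The proof has three steps. We first show that $M\subset PV$, where $P$ has a
large stabilizer and $V$ is small. Next we improve the pair $(P,V)$ until all
the common constituents of $\ov PP$ and $V\ov V$ are invertible. Finally we read
off the factorization of $M$.

\subsection{Producing a large stabilizer}
A \emph{configuration of density $\delta$} consists of simple bimodules $M_1$,
$M_2$, bimodules $\kappa_1$, $\kappa_2$ with $M_i\subset M\kappa_i$, and a set
$S$ of constituents of $\ov{M_1}M_2$, subject to the following conditions:
\begin{enumerate}[(a)]
\item $|S|\ge\delta n$;
\item $d(Y)^2<2\,d(Y')^2$ for all $Y,Y'\in S$;
\item $d(\kappa_1)^2\,d(\kappa_2)^2\,d(Y)^2\le D$ for all $Y\in S$.
\end{enumerate}
Observe that $d(M_i)^2\le Dn$, and that $M_2\subset M_1Y$ for all $Y\in S$. By
(b), the elements of $S$ are either all invertible or all non-invertible.
Exchanging the indices $1$, $2$ and replacing each $Y$ by $\ov Y$ gives another
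configuration, which we call the \emph{opposite} one.

\begin{lemma}\label{common}
Consider a configuration of density $\delta\le1$ whose set $S$ consists of
non-invertible bimodules. After passing to the opposite configuration if
necessary, there is a nontrivial simple bimodule $W$ such that
$W\subset Y\ov Y$ for at least $\delta|S|/(2D^4)$ elements $Y\in S$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be the least number such that each nontrivial simple $W$ occurs in
$Y\ov Y$ for at most $\eta|S|$ elements $Y\in S$, and occurs in $\ov YY$ for at
most $\eta|S|$ elements $Y\in S$. Suppose that $\eta<\delta/(2D^4)$. We will
find too many constituents in $\ov{M_2}M_2$.

For $X\in S$, the bimodule $X\ov X$ has at most $D$ constituents. By
Lemma~\ref{constituents}(3), $\ov XY$ is simple for all but at most
$D\eta|S|\le|S|/2$ elements $Y\in S$. So there are at least $|S|^2/2$ pairs
$(X,Y)\in S\times S$ such that $\ov XY$ is simple. Each such product is a
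constituent of $\ov{M_2}M_2$, because $M_2\subset M_1Y\subset M_2\ov XY$.

Fix a simple product $Z=\ov XY$, and let us count the pairs
$(X',Y')\in S\times S$ with $\ov{X'}Y'\simeq Z$. For such a pair we have
$Y'\subset X'Z$, whereas by (b)
$$d(X'Z)^2=d(X')^2d(X)^2d(Y)^2\ge4\,d(Y)^2>d(Y')^2.$$
Thus $X'Z$ is not simple, and $\ov{X'}X'$ shares a nontrivial constituent with
$Z\ov Z$. As $Z\ov Z$ has at most $D^2$ constituents, there are at most
$D^2\eta|S|$ possibilities for $X'$. Given $X'$, there are at most
$\ell(X'Z)\le D$ possibilities for $Y'$.

Hence the number of constituents of $\ov{M_2}M_2$ is at least
$$\frac{|S|^2/2}{D^3\eta|S|}\ge\frac{\delta n}{2D^3\eta}>Dn.$$
This contradicts $d(M_2)^2\le Dn$.
\end{proof}

\begin{proposition}\label{step1}
There are simple bimodules $P$, $V$ and an integer $j\le\log_2D$ such that
$$M\subset PV,\qquad d(V)^2\le D,\qquad|\Gamma(P)|\ge\delta_jn.$$
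\end{proposition}

\begin{proof}
Write $\ov MM$ as a sum of simple bimodules. There are at least $n/w$ terms, and
fewer than $n/(2w)$ of them have dimension greater than $2w$. By
Lemma~\ref{constituents}(1), each of the others occurs at most $2w$ times. So
$\ov MM$ has at least $n/D$ constituents $Y$ with $d(Y)^2\le D$. Sort them
according to the value of $\lfloor\log_2d(Y)^2\rfloor$. There are at most
$1+\log_2D\le D$ classes; let $S$ be a largest one. With $M_1=M_2=M$ and
$\kappa_1=\kappa_2=\un$, we obtain a configuration of density $\delta_0$.

Suppose now that we have a configuration of density $\delta_j$ whose elements
are not invertible. By Lemma~\ref{common}, we may assume that some nontrivial
simple $W$ occurs in $Y\ov Y$ for at least $\delta_j^2n/(2D^4)$ elements
$Y\in S$. For each of them, let $K_Y$ be the subalgebra of $Y\ov Y$ generated by
a copy of $W$. It is connected and separable by Lemma~\ref{factor}, and
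$d(K_Y)\le D$. By Lemma~\ref{count}, at least $\delta_j^2n/(2D^4N)$ of the
algebras $K_Y$ are isomorphic to one algebra $K$.

Put $\kappa=\kappa_K$. By Lemma~\ref{factor}, the corresponding elements $Y$
factor as $Y\simeq\kappa Y'$. The $Y'$ are simple and pairwise non-isomorphic.
Since $M_2\subset M_1\kappa Y'$, each $Y'$ satisfies $M_2\subset M_1'Y'$ for
some constituent $M_1'$ of $M_1\kappa$. As $\ell(M_1\kappa)\le D$, one
constituent $M_1'$ serves for a set $S'$ of at least
$$\frac{\delta_j^2n}{2D^5N}\ge\delta_{j+1}n$$
of the $Y'$. We have $d(Y')=d(Y)/d(\kappa)$ for all of them. So $M_1'$, $M_2$,
$\kappa_1\kappa$, $\kappa_2$, $S'$ form a configuration of density
$\delta_{j+1}$.

This operation divides the numbers $d(Y)^2$ by $d(\kappa)^2\ge2$. After
$j\le\log_2D$ operations we therefore reach a configuration of density
$\delta_j$ whose elements are invertible. Then $M_1Y\simeq M_2$ for all
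$Y\in S$. Fixing $Y_0\in S$, we get $|S|$ distinct elements $Y\ov{Y_0}$ of
$\Gamma(M_1)$. Take $P=M_1$. Since $M\subset P\ov{\kappa_1}$, we may take for
$V$ a suitable constituent of $\ov{\kappa_1}$.
\end{proof}

\subsection{Removing non-invertible common constituents}
If $P$ and $V$ are simple, with $M\subset PV$ and $d(V)^2\le D$, then
$P\subset M\ov V$. Hence
\begin{equation}\label{P-bound}
d(P)^2\le Dn.
\end{equation}

\begin{proposition}\label{step2}
Let $P$, $V$ be simple bimodules with $M\subset PV$, $d(V)^2\le D$ and
$|\Gamma(P)|\ge\delta n$, where $\delta>0$. Assume that $\ov PP$ and $V\ov V$
have a non-invertible common constituent. Then there are simple bimodules $P'$,
$V'$ such that
$$M\subset P'V',\qquad d(V')^2\le d(V)^2/2,\qquad
|\Gamma(P')|\ge\delta^2n/B.$$
\end{proposition}

\begin{proof}
Let $Z$ be such a constituent, so that $d(Z)\le D$, and put $\Gamma=\Gamma(P)$.
From $Z\subset V\ov V$ we get $V\subset\ov ZV$. As $d(Z)>1$, the bimodule
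$\ov ZV$ is not simple. By Lemma~\ref{constituents}(3), there is a nontrivial
common constituent $W$ of $Z\ov Z$ and $V\ov V$.

We claim that $W$ has few conjugates under $\Gamma$. The group $\Gamma$ acts on
the left and on the right on the set of constituents of $\ov PP$, which has at
most $Dn$ elements by \eqref{P-bound}. For $g\in\Gamma$ we have
$|\Gamma(gZ)|\le d(Z)^2\le D^2$, so the right orbit of $gZ$ has at least
$|\Gamma|/D^2$ elements. Thus the bimodules $gZ$ lie in at most $D^3/\delta$
right orbits. The bimodule
$$(gZ)\ov{(gZ)}\simeq gZ\ov Zg^{-1}$$
depends only on the right orbit of $gZ$. It has at most $D^2$ constituents, and
$gWg^{-1}$ is one of them. So $W$ has at most $D^5/\delta$ conjugates.

Let $K$ be the subalgebra of $V\ov V$ generated by a copy of $W$. The group
$\Gamma$ acts by conjugation on isomorphism classes of algebras, and $gKg^{-1}$
is generated by a copy of $gWg^{-1}$. By Lemma~\ref{count}, the orbit of $K$ has
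at most $D^5N/\delta$ elements. Its stabilizer $\Gamma_0$ therefore satisfies
$$|\Gamma_0|\ge\frac{\delta^2n}{D^5N}.$$

Put $\kappa=\kappa_K$. By Lemma~\ref{factor} we have $V\simeq\kappa V'$, with
$V'$ simple and $d(V')^2\le d(V)^2/2$. Choose a constituent $P'$ of $P\kappa$
such that $M\subset P'V'$. It remains to bound $|\Gamma(P')|$ from below.

For $g\in\Gamma_0$, the algebra $(g\kappa)\ov{(g\kappa)}\simeq gKg^{-1}$ is
isomorphic to $K$. Lemma~\ref{factor} gives $g\kappa\simeq\kappa g'$ for some
$g'\in\bim KK$, and $g'$ is invertible because $d(g')=1$. Moreover
$$P\kappa g'\simeq Pg\kappa\simeq P\kappa.$$
If $g_1'\simeq g_2'$, then $g_2^{-1}g_1\kappa\simeq\kappa$, that is,
$g_2^{-1}g_1\subset K$. So the fibers of the map $g\mapsto g'$ have at most $D$
elements. Consequently the group of invertible $h\in\bim KK$ with
$P\kappa h\simeq P\kappa$ has order at least $|\Gamma_0|/D$. This group permutes
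the constituents of $P\kappa$, and there are at most $D$ of them. Hence
$|\Gamma(P')|\ge|\Gamma_0|/D^2\ge\delta^2n/B$.
\end{proof}

\subsection{Proof of Theorem~\ref{main-bimodule}}
Start with the pair given by Proposition~\ref{step1}, and apply
Proposition~\ref{step2} as long as possible. This can be done at most $\log_2D$
times. In view of \eqref{delta}, we obtain simple bimodules $P$ and $V_0$ with
$$M\subset PV_0,\qquad d(V_0)^2\le D,\qquad|\Gamma(P)|\ge(2D)^{-2D^4}n,$$
such that every common constituent of $\ov PP$ and $V_0\ov{V_0}$ is invertible.

Let $G=\Gamma(P)$ and $H=\{g\in G\mid gV_0\simeq V_0\}$. Then $H$ is the set of
these common constituents, and $|H|\le D$. By \eqref{P-factor} we have
$P\simeq U\iota_G\simeq UJ\iota_H$, where $J$ is of group type $(G,H)$. By
\eqref{P-bound},
$$d(U)^2\le D(2D)^{2D^4}\le c(w).$$

Lemma~\ref{constituents}(2) gives
$$\dim\End(PV_0)=\dim\Hom(\ov PP,V_0\ov{V_0})=|H|$$
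and
$$\dim\End(\iota_HV_0)=\dim\Hom(\kk[H],V_0\ov{V_0})=|H|.$$
Tensoring on the left with $UJ$ is a faithful functor. The algebra map
$\End(\iota_HV_0)\to\End(PV_0)$ which it induces is therefore an isomorphism,
and so it preserves primitive idempotents. It follows that every constituent of
$PV_0$ has the form $UJV$, with $V$ a constituent of $\iota_HV_0$. In particular
$M\simeq UJV$ for such a $V$.

Let $m$ be the multiplicity of $V$ in $\iota_HV_0$, so that $m^2\le|H|$. The
bimodule $\ov{\iota_H}V$ is a summand of $\kk[H]V_0\simeq V_0^{\oplus|H|}$, and
it contains $V_0$ exactly $m$ times. Thus $\sqrt{|H|}\,d(V)=m\,d(V_0)$, whence
$d(V)^2\le d(V_0)^2\le D$. Since $D=4w^2$, the theorem is proved. \qed

\section{Almost central tensor functors}\label{sect-central}

\subsection{\'Etale algebras}
Commutativity enters through the next two lemmas. Both are known: for the first
compare \cite{BD}, and the inequality in the second also follows from the
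dimension formula of Shimizu and Yadav recalled in \cite[Proposition 2.11]{Gr}.
We include the short proofs.

\begin{lemma}\label{mult-free}
Let $A$ be a connected \'etale algebra in a braided fusion category $\B$. Then
the $A$-bimodule $A\otimes A$ has length $\dim\End_\B(A)$.
\end{lemma}

\begin{proof}
Denote by $m$ the multiplication of $A$ and by $\sigma$ the braiding of $A$ with
itself. The algebra of bimodule endomorphisms of $A\otimes A$ is
$\Hom(\un,A\otimes A)$, with product
$$u*v=(m\otimes m)(A\otimes u\otimes A)v.$$
By naturality of the braiding,
\begin{align*}
(A\otimes u\otimes A)v&=(\sigma\otimes A\otimes A)(A\otimes\sigma\otimes A)(u\otimes v),\\
(A\otimes v\otimes A)u&=(A\otimes A\otimes\sigma)(A\otimes\sigma\otimes A)(u\otimes v).
\end{align*}
Since $m\sigma=m$, we get $u*v=v*u$. So the bimodule $A\otimes A$ is
multiplicity free, and its length is $\dim\Hom(\un,A\otimes A)$. This equals
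$\dim\End_\B(A)$, because $A$ is self-dual \cite[Remark 3.4]{DMNO}.
\end{proof}

\begin{lemma}\label{transparent}
Let $E$ be a connected \'etale algebra in a braided fusion category $\T$, and
let $E'$ be its largest transparent subobject. Then
$$(\FPdim E)^2\le\FPdim\T\cdot\FPdim E'.$$
Moreover $E'$ is a subalgebra, isomorphic to $\Fun(G/H)$ in a Tannakian
subcategory $\rep G\subset\T$.
\end{lemma}

\begin{proof}
Embed $\T$ in the non-degenerate category $\E=\Z(\T)$, and let $\T^c$ be its
centralizer there. Then $\FPdim\T^c=\FPdim\E/\FPdim\T$, and $E'$ is the largest
subobject of $E$ lying in $\T^c$. The free $E$-module functor maps $\T^c$ into
$\E_E^0$ by \cite[Lemma 3.15]{DMNO}. The right adjoint of its restriction to
$\T^c$ sends the unit object to $E'$. By \cite[Lemmas 3.5 and 3.11]{DMNO}, $E'$
is a connected \'etale algebra and the image of $\T^c$ has dimension
$\FPdim\T^c/\FPdim E'$. This is at most
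$$\FPdim\E_E^0=\FPdim\E/(\FPdim E)^2,$$
see \cite[Corollary 3.32]{DMNO}. The inequality follows.

By Deligne's theorem \cite{De}, the transparent objects of $\T$ form a category
of representations of a finite group on super vector spaces. The commutative
superalgebra underlying $E'$ is separable, hence purely even. As $E'$ is
connected, it is the algebra of functions on a transitive set. Take for $G$ the
corresponding permutation group, and for $H$ a point stabilizer.
\end{proof}

\begin{theorem}\label{main-etale}
Let $A$ be a connected \'etale algebra in a braided fusion category $\B$, such
that $\FPdim A\le w\dim\End_\B(A)$. Then there are \'etale subalgebras
$A_0\subset A_1\subset A$, a Tannakian subcategory $\rep G\subset\B_{A_0}^0$ and
a subgroup $H\subset G$, such that $A_1\simeq\Fun(G/H)$ as an algebra in
$\B_{A_0}^0$ and
$$\FPdim A_0\le c(w),\qquad|H|\le16w^4,\qquad
\frac{\FPdim A}{\FPdim A_1}\le16w^4.$$
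\end{theorem}

\begin{proof}
Let $M=\kappa_A$, that is, $A$ regarded as a $\un$-$A$-bimodule in $\B$. Then
$M\ov M\simeq A$, and $\ov MM$ is the bimodule $A\otimes A$. By
Lemma~\ref{mult-free}, Theorem~\ref{main-bimodule} applies. We get
$M\simeq UJV$, with $J$ of group type $(G_1,H_1)$, say. Consider the subalgebras
$$A_0=U\ov U\ \subset\ E=UJ\ov J\,\ov U\ \subset\ A.$$
They are commutative, and they are connected and separable by
Lemma~\ref{factor}. We have $\FPdim A_0\le c(w)$ and
$\FPdim A/\FPdim E=d(V)^2\le4w^2$.

By Lemma~\ref{factor} again, $U\simeq\kappa_{A_0}U'$ with $U'$ invertible. As an
algebra in the category of $A_0$-bimodules, $E$ is the conjugate of $J\ov J$ by
$U'$. So it has dimension $[G_1:H_1]$ in that category, and it generates a
fusion subcategory $\T$ of dimension at most $|G_1|$. Being commutative, $E$ is
a local $A_0$-module. Hence $\T\subset\B_{A_0}^0$, and $E$ is a connected
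\'etale algebra in $\T$ by \cite[Proposition 3.16]{DMNO}.

Let $A_1=E'\simeq\Fun(G/H)$ be the subalgebra provided by
Lemma~\ref{transparent}. Computing dimensions in $\T$, we find
$$\frac{d(E)}{d(A_1)}\le\frac{|G_1|}{d(E)}=|H_1|,\qquad
|H|=\frac{|G|}{d(A_1)}\le\frac{|G_1|}{d(A_1)}\le|H_1|^2.$$
Since $|H_1|\le4w^2$, the remaining two bounds follow.
\end{proof}

\subsection{Tensor functors}

\begin{theorem}\label{main-functor}
Let $F:\C\to\D$ be a dominant tensor functor between fusion categories, with
$w(F)\le w$. Then $F$ is isomorphic to a composite of dominant tensor functors
between fusion categories
$$\C\overset{F_0}\toto\C_0\overset{F_1}\toto\C_1\overset{F_2}\toto\D,$$
where $F_1$ is Tannakian of some type $(G,H)$ and
$$\FPind F_0\le c(w),\qquad |H|\le16w^4,\qquad \FPind F_2\le16w^4.$$
Conversely, any such composite satisfies
$w(F)\le\FPind F_0\cdot|H|\cdot\FPind F_2$.
\end{theorem}

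\begin{proof}
By \cite[Proposition 6.1]{BN1} we may assume that $F$ is the free module functor
$\C\to\C_\A$. Apply Theorem~\ref{main-etale} to $\A\in\Z(\C)$, and let
$\A_0\subset\A_1\subset\A$ be the resulting subalgebras. They are connected as
algebras in $\C$, because $\A$ is. So $\C_0=\C_{\A_0}$ and $\C_1=\C_{\A_1}$ are
fusion categories. Extension of scalars gives dominant tensor functors $F_0$,
$F_1$, $F_2$ with composite $F$, whose indices are
$$\FPdim\A_0,\qquad\frac{\FPdim\A_1}{\FPdim\A_0},\qquad
\frac{\FPdim\A}{\FPdim\A_1}.$$
By \cite[Corollary 4.5]{Scha} there is a braided equivalence
$\Z(\C_0)\simeq\Z(\C)^0_{\A_0}$, compatible with the forgetful functors. Under
it, $F_1$ is the free module functor of $\A_1$. Its induced central algebra is
thus $\A_1\simeq\Fun(G/H)$, and $F_1$ is Tannakian.

Conversely, given such a composite, let $\A_0\subset\A_1\subset\A$ be the
induced central algebras of $F_0$, $F_1F_0$ and $F$. Since $\A_1$ is a direct
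summand of $\A$, we have
$$\dim\End(\A)\ge\dim\End_{\A_0}(\A_1)=|H\backslash G/H|\ge\frac{[G:H]}{|H|}.$$
As $\FPind F=\FPind F_0\cdot[G:H]\cdot\FPind F_2$, this gives the stated bound.
\end{proof}

\section{Applications}\label{sect-appl}

\subsection{Indecomposable tensor functors}
Call a dominant tensor functor of index greater than $1$ \emph{indecomposable}
if it is not a composite of two such functors.

\begin{corollary}\label{primitive}
Let $F$ be an indecomposable dominant tensor functor of index $n$ between fusion
categories. If $F$ is not Tannakian, then $n\le c(w(F))$. In particular there is
an absolute constant $C$ such that, in this case,
$$\dim\End(\A)\le C\,\frac{n}{(\log n)^{1/9}}.$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main-functor} with $w=w(F)$. Two of the three factors have
index $1$, so they are equivalences. The remaining one is not $F_1$, hence
$n\le c(w)$. The last assertion follows from $\log c(w)=O(w^9)$.
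\end{proof}

\subsection{Finite groups}
Let $\Gamma$ be a finite group.

\begin{example}\label{ex-BL}
Let $L\subset\Gamma$ be a subgroup with at least $[\Gamma:L]/w$ double cosets.
This holds, for instance, if $[L:L\cap gLg^{-1}]\le w$ for all $g\in\Gamma$.
Apply Theorem~\ref{main-etale} to $\Fun(\Gamma/L)\in\rep\Gamma$, whose
subalgebras correspond to intermediate subgroups. We obtain subgroups
$L\subset L_1\subset\Gamma_0\subset\Gamma$ with
$$[\Gamma:\Gamma_0]\le c(w),\qquad[L_1:L]\le16w^4,$$
such that $L_1$ contains a normal subgroup of $\Gamma_0$ with index at most
$16w^4$. This is an averaged form of the theorem of \cite{Schl,BL}.
\end{example}

\begin{example}\label{ex-N}
Assume that $\Gamma$ has at least $|\Gamma|/w$ conjugacy classes. The group
algebra $\kk[\Gamma]$, with its grading and the conjugation action, is a
connected \'etale algebra in $\Z(\vect_\Gamma)$. It is multiplicity free, with
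one constituent for each conjugacy class. Its subalgebras are the
$\kk[\Lambda]$, for $\Lambda$ a normal subgroup. The braiding is
$a\otimes b\mapsto aba^{-1}\otimes a$, and its square is the identity on
$\kk[\Lambda_1]\otimes_{\kk[\Lambda_0]}\kk[\Lambda_1]$ if and only if
$\Lambda_1/\Lambda_0$ is abelian. So Theorem~\ref{main-etale} yields normal
subgroups $\Lambda_0\subset\Lambda_1$ such that $\Lambda_1/\Lambda_0$ is abelian
and
$$|\Lambda_0|\le c(w),\qquad[\Gamma:\Lambda_1]\le16w^4.$$
This is Neumann's theorem \cite{Ne}, with a weaker bound on $|\Lambda_0|$.
\end{example}

\begin{remark}\label{sharp}
These examples show that all three error terms are needed. In
Example~\ref{ex-BL}, take $\Gamma$ dihedral of order $2p$, with $p$ an odd
prime, and $|L|=2$. We may take $w=2$. The subgroup $L$ is maximal and not
normal, so $H\neq1$ for large $p$. In Example~\ref{ex-N}, the same groups
satisfy the hypothesis with $w=4$, and they force $A_1\neq A$ for large $p$.
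Extraspecial $2$-groups satisfy it with $w=2$. They have no abelian subgroup of
bounded index, so they force $A_0\neq\un$. The same conclusions hold for the
free module functors of these algebras.
\end{remark}

\subsection{Subfactors}

\begin{theorem}\label{main-subfactor}
Let $N\subset M$ be an irreducible inclusion of $\mathrm{II}_1$ factors of
finite index $n$. Assume that the $N$-$N$-bimodule $L^2(M)$ has length at least
$n/w$. Then there are intermediate subfactors $N\subset N_1\subset M_1\subset M$
with
$$[N_1:N]\le4w^2,\qquad [M:M_1]\le c(w),$$
such that $N_1\subset M_1$ is an amplification of
$R\rtimes H\subset R\rtimes G$, for an outer action of a finite group $G$ on a
$\mathrm{II}_1$ factor $R$ and a subgroup $H$ of order at most $4w^2$.
\end{theorem}

\begin{proof}
Section~\ref{sect-proof} uses nothing about $\C$ beyond the results of
Section~\ref{sect-bim}. We check that these hold when the bases are
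$\mathrm{II}_1$ factors, the bimodules are the Hilbert bimodules of finite
index, and subalgebras are required to be $*$-subalgebras.

These bimodules form a semisimple rigid $2$-category \cite{Bis}. The square root
$d$ of the minimal index is additive and multiplicative \cite{LR}. This gives
Lemma~\ref{constituents}.

Let $X$ be an irreducible $R$-$S$-bimodule, and let $E$ be the commutant of the
right action of $S$. Then $R\subset E$ is an irreducible subfactor of index
$d(X)^2$, and $X\ov X\simeq L^2(E)$. The $*$-subalgebras of $X\ov X$ are the
intermediate subfactors $K$. Each of them gives a factorization
$X\simeq L^2(K)\otimes_KX$, which is Lemma~\ref{factor}.

In Lemma~\ref{count}, the subalgebra generated by a copy of $W$ is now generated
as an algebra by that copy and its adjoint. Accordingly, we replace
$\un\oplus W$ by the sum of the distinct objects among $\un$, $W$, $\ov W$. This
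sum is contained in $K$, so it has dimension at most $D$, and the count is
unchanged.

The count is one of algebras, so we must also check that an isomorphism
$\varphi:K\to K'$ of algebras in $R$-bimodules preserves the involution. It
preserves the expectations onto $R$, as these are the projections onto the
unique summand $\un$. So its Hilbert space adjoint is
$\varphi^\dagger(x)=\varphi^{-1}(x^*)^*$, which is again an algebra isomorphism.
Derivations of the connected separable algebra $K$ are inner, hence zero, so the
algebraic group of its automorphisms is finite. The positive automorphism
$\varphi^\dagger\varphi$ is therefore the identity, and
$\varphi(x^*)=\varphi(x)^*$.

Finally, the invertible summands of $L^2(E)$ are spanned by unitaries of $E$
normalizing $R$ \cite{PP}. A group $G$ of them generates a cocycle crossed
product. This is an ordinary crossed product $R\rtimes G$ by an outer action,
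since $G$ is finite \cite{Su}. Thus Section~\ref{sect-stab} holds, and a
bimodule of group type $(G,H)$ is $L^2(R\rtimes G)$, regarded as an
$(R\rtimes G)$-$(R\rtimes H)$-bimodule.

Theorem~\ref{main-bimodule} therefore applies to the $M$-$N$-bimodule $L^2(M)$,
and factors it as $UJV$. Let $N_1$ and $M_1$ be the intermediate subfactors
corresponding to the subalgebras $\ov VV$ and $\ov V\,\ov JJ\,V$. Then
$[N_1:N]=d(V)^2$ and $[M:M_1]=d(U)^2$. The bimodule $V$ implements a Morita
equivalence between $R\rtimes H$ and $N_1$, which carries $R\rtimes G$ to $M_1$.
\end{proof}

\end{document}
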